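\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Refined Donaldson--Thomas invariants of $K3\times E$]{Refined Donaldson--Thomas invariants of $K3\times E$ and the Hodge-elliptic genus}
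\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the product of a K3 surface and an elliptic curve $E$. Kachru and Tripathy conjectured that, for suitable orientations, the refined Donaldson--Thomas invariants of $X$ are given by a multiplicative lift of the Hodge-elliptic genus. We calculate the two lowest invariants in general irreducible classes of degree one over $E$, for all orientations. The conjecture fails in every positive genus and for every version of the Hodge-elliptic genus. We also show that the refined invariants of irreducible classes can change under deformation of the K3 surface.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Refined invariants of $K3\times E$}
We study refined curve counts on the Calabi--Yau threefold
\[ X=S\times E, \]
where $S$ is a projective K3 surface and $E$ is an elliptic curve. Let $\beta\in\Pic(S)$ be an effective class with $\beta^2=2h-2$. We assume throughout that $\beta$ is \emph{irreducible}, so that all curves in $|\beta|\cong\BP^h$ are integral. Consider the Hilbert scheme of curves and the space of stable pairs of class $\beta+d[E]$ and Euler characteristic $n$, both taken modulo translation:
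\[ I_{n,d}=\Hilb^n(X,(\beta,d))/E,\qquad P_{n,d}=P_n(X,(\beta,d))/E. \]
Their Euler characteristics, weighted by the Behrend function, agree and are deformation invariant \cite{O}. They are the coefficients of $-1/\chi_{10}$, where $\chi_{10}$ is the Igusa cusp form. This was conjectured in \cite{OPa, Bry} and proved in \cite{OPi, OS}.

Moduli spaces of sheaves on $X$ are d-critical loci \cite{PTVV, BBJ}. A d-critical locus $M$ with an orientation has a virtual Poincar\'e polynomial $\HH(M)\in\BZ[u^{\pm1}]$, see Section~\ref{Section_vanishing}. We normalize it so that its value at $u=1$ is the weighted Euler characteristic. The \emph{refined invariants} of $X$ are
\[ \DT_{n,(\beta,d)}=\HH(I_{n,d}),\qquad \PT_{n,(\beta,d)}=\HH(P_{n,d}). \]
They depend on the orientation. All our statements hold for every d-critical structure on these quotients and for every orientation. We assume no compatibility between the choices on different moduli spaces.

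\subsection{The conjecture of Kachru and Tripathy}
Oberdieck and Pandharipande asked for a formula for the refined invariants \cite[Sec.~6]{OPa}. Kachru and Tripathy proposed an answer in terms of the \emph{Hodge-elliptic genus}
\[ \CE(q,y,u)=\sum_{n\geq0}\sum_{l,m}c(n,l,m)\,q^ny^lu^m \]
of a K3 surface. This series specializes to the Hodge polynomial at $q=0$ and to the elliptic genus at $u=1$. It has three versions, which we review in Section~\ref{Section_genera}. Define
\[ \Phi=q\tilde q\,(y+y^{-1}-u-u^{-1})\prod_{\substack{h,d\geq0\\(h,d)\neq(0,0)}}\prod_{l,m}\big(1-q^h\tilde q^{\,d}y^lu^m\big)^{c(hd,l,m)}. \]

\begin{conj}[{\cite[Sec.~5]{KT}}]\label{conj}
For a suitable choice of orientations, $\DT_{n,(\beta,d)}$ is the coefficient of $q^{h-1}\tilde q^{\,d-1}(-y)^n$ in $-1/\Phi$.
\end{conj}

We call the triple $(S,\beta,E)$ \emph{general} in the following cases:
\begin{itemize}
\item $h=0$;
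\item $h=1$, the elliptic fibration $S\to|\beta|$ has $24$ nodal fibers, and $j(E)$ is a regular value of its $j$-map different from $0$ and $1728$;
\item $h\geq2$ and $\Pic(S)=\BZ\beta$.
\end{itemize}

\begin{thm}\label{thm_false}
Conjecture~\ref{conj} is false. Let $(S,\beta,E)$ be general with $h\geq1$. For every orientation and every version of $\CE$, both $\DT_{1-h,(\beta,1)}$ and $\PT_{1-h,(\beta,1)}$ differ from the predicted coefficient.
\end{thm}

\subsection{Invariants of degree one}
Theorem~\ref{thm_false} follows from an exact calculation. We use the notation
\[ a=u+u^{-1},\qquad \kappa=u^2+22+u^{-2},\qquad [m]_u=\frac{u^m-u^{-m}}{u-u^{-1}}. \]
Let $\gamma_0=a$ and $\gamma_h=\kappa\,[h]_u$ for $h\geq1$, and let
\[ \tau_h=\begin{cases}
\kappa & \text{if } h=0,\\
u^3+44u-90+44u^{-1}+u^{-3} & \text{if } h=1,\\
\kappa^2+\kappa & \text{if } h=2,\\
\kappa^2\,[h-1]_u & \text{if } h\geq3.
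\end{cases} \]
The moduli spaces $I_{n,1}$ and $P_{n,1}$ are empty for $n<-h$. The next two cases are as follows.

\begin{thm}\label{thm_formula}
Let $(S,\beta,E)$ be general. Then
\[ \DT_{-h,(\beta,1)}=\PT_{-h,(\beta,1)}=(-1)^{h+1}\gamma_h \]
and
\begin{equation}\label{main}
\begin{aligned}
\PT_{1-h,(\beta,1)}&=(-1)^h\big(\tau_h+\varepsilon\,\gamma_h\big),\\
\DT_{1-h,(\beta,1)}&=(-1)^h\big(\tau_h+\varepsilon\,(1+\kappa)\,\gamma_h\big).
\end{aligned}
\end{equation}
In each line $\varepsilon$ equals $0$ or $a-2$, depending on the orientation.
\end{thm}

The factor $\varepsilon$ comes from a point moving along $E$. It is the normalized Poincar\'e polynomial of $E$ with coefficients in a local system of order at most two. For $\varepsilon=0$, Theorem~\ref{thm_formula} agrees with the conjecture when $n=-h$, and also when $h=0$. Agreement for $h=1$ would require
\[ c(1,1,1)=-19. \]
But $c(1,1,1)$ is the dimension of a vector space.

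\subsection{Deformation invariance}
One could try to repair Conjecture~\ref{conj} by changing the exponents in $\Phi$. Our last result shows that no formula in $h,d,n$ holds for all irreducible classes.

We call $(S,\beta,E)$ \emph{cuspidal} if $S$ is the elliptic K3 surface
\[ y^2=x^3+f(t) \]
with $f$ square-free of degree $12$, the class $\beta$ is that of a fiber, and $j(E)\neq0$. The singular fibers are $12$ cuspidal cubics. By varying the Weierstra{\ss} equation and $E$, we can deform such a triple to a general one with $h=1$ while $\beta$ stays irreducible.

\begin{thm}\label{thm_cusp}
For a cuspidal triple, the formulas \eqref{main} hold with $\tau_1$ replaced by
\[ \tau_1'=u^3+33u-68+33u^{-1}+u^{-3}. \]
Hence, for any choice of orientations, $\DT_{0,(\beta,1)}$ and $\PT_{0,(\beta,1)}$ are not deformation invariant.
\end{thm}

We do not determine the full series of refined invariants of a general triple.

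\subsection{Relation to other work}
(1) For $d=0$ the spaces of stable pairs are smooth, and their Betti numbers were found by Kawai and Yoshioka \cite{KY}. Katz, Klemm and Pandharipande conjectured an extension of this formula to all classes on a K3 surface \cite{KKP}. The series $\Phi$ was designed to recover it.

\noindent(2) Oberdieck and Pandharipande made calculations in positive degree and reported that the symmetry $h\leftrightarrow d$ of $\chi_{10}$ appears not to lift to the refined theory \cite[Sec.~6]{OPa}. Since $\Phi$ has this symmetry, their remark is earlier evidence against Conjecture~\ref{conj}. A disproof has to account for the freedom in the orientation, as the case $h=0$ of Theorem~\ref{thm_formula} shows.

\noindent(3) Wendland showed that the versions of the Hodge-elliptic genus do not all agree, and introduced the chiral one \cite{W}. Cirafici computed the refined counts which the different versions predict \cite{Cir}.

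\noindent(4) In Lemma~\ref{lemma_model} we use the method of Behrend, Bryan and Szendr\H{o}i for potentials which are linear in some variables \cite{BBS}. The difference between the two lines of \eqref{main} has the form expected from the motivic DT/PT correspondence, see \cite{DR} for the local case. We do not use this correspondence.

\subsection{Plan of the paper}
In Section~\ref{Section_genera} we expand $1/\Phi$ and deduce Theorem~\ref{thm_false} from Theorem~\ref{thm_formula}. Section~\ref{Section_vanishing} contains the facts on vanishing cycles that we need. In Section~\ref{Section_moduli} we describe the moduli spaces and find normal forms for their local potentials. Theorems~\ref{thm_formula} and~\ref{thm_cusp} are proved in Section~\ref{Section_calculation}.

\subsection{Conventions}
The ground field is $\BC$. A \emph{sign system} is a local system of rank one with monodromy in $\{\pm1\}$. The weight polynomial of a variety $Y$ with coefficients in $L$ is
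\[ [Y,L]=\sum_{i,w}(-1)^i\dim\mathrm{Gr}^W_wH^i_c(Y,L)\,u^w. \]
We write $[Y]=[Y,\BQ]$ and $\BL=[\BC]=u^2$.

\section{Hodge-elliptic genera}\label{Section_genera}
\subsection{Overview}
We isolate three properties shared by all versions of $\CE$. They suffice to show that the predicted coefficients differ from those in Theorem~\ref{thm_formula}.

\subsection{Three versions}
The \emph{complex} Hodge-elliptic genus \cite[Sec.~3]{KT} is obtained by applying $\sum_j(-u)^j\dim H^j(S,-)$ to the coefficients of
\begin{equation}\label{bundle}
\bigotimes_{n\geq1}\Lambda_{-yq^{n-1}}\Omega_S\otimes\Lambda_{-y^{-1}q^n}T_S\otimes\Sym_{q^n}\Omega_S\otimes\Sym_{q^n}T_S
\end{equation}
and dividing by $uy$. The \emph{chiral} version \cite{W} is defined in the same way from the chiral de Rham complex. The \emph{conformal field theoretic} version \cite[Sec.~3]{KT} is a graded supertrace over those states of a K3 theory whose right-moving part is a Ramond ground state. It depends on the theory.

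In each case the following hold.
\begin{enumerate}
\item[(E1)] The coefficient of $q^0$ in $\CE$ is $ay^{-1}+20+ay$.
\item[(E2)] We have $(-1)^{l+m}c(n,l,m)\geq0$, and $c(n,l,m)=0$ for $|m|>1$.
\item[(E3)] The Laurent polynomial $\sum_mc(n,l,m)u^m$ depends only on $4n-l^2$.
\end{enumerate}
Properties (E1) and (E2) follow from the definitions. Property (E3) is the elliptic transformation law of index one. For the complex genus, each coefficient of \eqref{bundle} is up to sign the bundle associated to a representation of $\mathrm{SL}_2$, and the Jacobi triple product gives (E3) for the characters of these representations. For the other two versions (E3) is invariance under spectral flow, see \cite{W}.

We write $C_{4n-l^2}$ for the polynomial in (E3). By (E1) we have $C_{-1}=a$, $C_0=20$ and $C_i=0$ for $i<-1$.

\subsection{Proof of Theorem~\ref{thm_false}}
By (E1), the coefficient of $\tilde q^{\,0}$ in $q/\Phi$ is
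\[ \frac{y\,\CE(q,y,u)}{(1-ay+y^2)\prod_{n\geq1}(1-q^n)^{20}(1-aq^ny+q^{2n}y^2)(1-aq^ny^{-1}+q^{2n}y^{-2})}. \]
Substitute $q=ty$, so that $q^hy^n=t^hy^{n+h}$. By (E3), the numerator is $A_0+A_1y+O(y^2)$ with
\[ A_0=a+20t+at^2,\qquad A_1=20+C_3t+C_4t^2+C_3t^3+20t^4. \]
The denominator is $(1-at+t^2)(1-A_0y+O(y^2))$. Hence the quotient equals
\[ \frac{A_0+(A_1+A_0^2)\,y}{1-at+t^2}+O(y^2). \]
The coefficient of $y^0$ is $\sum_h\gamma_ht^h$, in agreement with Theorem~\ref{thm_formula}. For $n=1-h$ the conjecture predicts the value $(-1)^h\sigma_h$, where
\[ \sum_{h\geq0}\sigma_ht^h=\frac{A_1+A_0^2}{1-at+t^2}. \]

On the other hand, $\kappa=a^2+20$, $\tau_1=a^3+41a-90$, and
\[ \sum_{h\geq0}\tau_ht^h=\kappa+\tau_1t+\kappa t^2+\frac{\kappa^2t^2}{1-at+t^2}. \]
Multiplying out shows that this series is obtained from $\sum_h\sigma_ht^h$ by replacing $C_3$ and $C_4$ with
\[ C_3^*=-19a-90,\qquad C_4^*=-a^2+90a+40. \]
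(At $u=1$ these are the coefficients $-128$ and $216$ of the elliptic genus, as the Igusa formula requires.) It follows that
\[ \sigma_h-\tau_h=\begin{cases}
C_3-C_3^* & \text{if } h=1,\\
[h-1]_u\,\big(a(C_3-C_3^*)+C_4-C_4^*\big) & \text{if } h\geq2.
\end{cases} \]
By (E2), this has degree at most $h$ in $u$. The coefficient of $u^h$ is $c(1,1,1)+19$ for $h=1$ and $c(1,1,1)+20$ for $h\geq2$. It is positive by (E2), so the degree is exactly $h$.

The terms $\varepsilon\gamma_h$ and $\varepsilon(1+\kappa)\gamma_h$ in \eqref{main} either vanish or have degree at least $h+2$. Neither can equal $\sigma_h-\tau_h$. \qed

\section{Vanishing cycles}\label{Section_vanishing}
\subsection{Overview}
We recall the definition of $\HH(M)$ and evaluate it for one family of potentials. These potentials will describe all singular points of our moduli spaces.

\subsection{Oriented d-critical loci}
Let $M$ be a d-critical locus. We use the following results of \cite{J} and \cite[Thm.~6.9]{BBDJS}.
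\begin{enumerate}
\item[(V1)] For every point $K\in M$ and every $m\geq\dim T_KM$ there is a critical chart $M=\Crit(W)\subset U$ around $K$, where $U$ is smooth of dimension $m$ and $W$ vanishes on $M_{\mathrm{red}}$.
\item[(V2)] There is a line bundle $K_M$ on $M_{\mathrm{red}}$ which on each chart is the restriction of $\omega_U^2$. On the smooth locus of $M$ there is a canonical isomorphism $\omega_M^2\to K_M$. In a chart it is given by the determinant of the Hessian of $W$ in the normal directions.
\item[(V3)] An orientation, that is, a square root of $K_M$, determines a monodromic mixed Hodge module $\varphi_M$. On each chart it is the normalized vanishing cycle module $\varphi_W$ tensored with a sign system.
\end{enumerate}

We define $\HH(M)=[M,\varphi_M]$. This is the realization of the virtual motive of \cite{BJM}. The normalization is such that a smooth open subset $M'\subset M$ of dimension $m$ contributes
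\[ (-u)^{-m}\,[M',L], \]
where $L$ is the sign system underlying $\varphi_M|_{M'}$. As usual, weights are raised by one on the eigenspaces of the monodromy with eigenvalue different from $1$. Thus $k+1$ points permuted cyclically have weight polynomial $1+ku$. The mixed Hodge structure on a stalk of $\varphi_W$ depends only on the analytic germ of $W$.

\subsection{A local model}
Let $r\geq2$ be even and let $Q=\sum_{i=1}^{r/2}\xi_i\eta_i$. For $k\in\{1,2,\ldots,\infty\}$ consider the function
\begin{equation}\label{model}
W=s\,(Q+s^k)
\end{equation}
on $\BC^{r+1}$, where $s^\infty=0$. Its critical set is the cone $\{s=Q=0\}$, together with the $s$-axis if $k=\infty$.

\begin{lemma}\label{lemma_model}
The sign system underlying $\varphi_W$ away from the origin is trivial. The stalk of $\varphi_W$ at the origin has weight polynomial
\[ (-u)^{1-r}+\begin{cases}u-u^{-1}&\text{if } k=\infty,\\ u+k&\text{if } k<\infty.\end{cases} \]
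\end{lemma}
\begin{proof}
Away from the origin $W$ is Morse--Bott, and the sign system is that of orientations of the normal bundle with its Hessian. This quadratic bundle has a maximal isotropic subbundle, namely $\{ds=0\}$ along the cone and $\{d\eta=0\}$ along the axis. Hence the sign system is trivial.

The function $W$ is weighted homogeneous with positive weights. By \cite[Thm.~4.1.1]{NP}, the total motivic nearby fiber of such a function is the class of $W^{-1}(1)$ with its natural monodromy. Therefore
\[ [\Crit(W),\varphi_W]=(-u)^{-r-1}\big([W=0]-[W=1]\big). \]
Where $s\xi\neq0$, the function $W$ is affine and non-constant in $\eta$, so the two terms cancel. The locus $s=0$ contributes $\BL^r$ to the difference. The locus $\{\xi=0,\ s\neq0\}$ contributes $(\BL-1)\BL^{r/2}$ if $k=\infty$, and $-(1+ku)\BL^{r/2}$ otherwise. So
\[ [\Crit(W),\varphi_W]=(-u)^{r-1}+\begin{cases}u^{-1}-u&\text{if } k=\infty,\\ u^{-1}+k&\text{if } k<\infty.\end{cases} \]
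Since $[Q=0]=\BL^{r-1}+\BL^{r/2}-\BL^{r/2-1}$, the punctured cone contributes $(-u)^{r-1}-u+u^{-1}-(-u)^{1-r}$. For $k=\infty$ the punctured axis contributes $u^{-1}-u$. Subtracting these terms gives the stalk.
\end{proof}

\section{The moduli spaces}\label{Section_moduli}
\subsection{Overview}
In this section and the next, $(S,\beta,E)$ is general or cuspidal. We treat the two spaces
\[ M^+=I_{1-h,1},\qquad M^-=P_{1-h,1} \]
in parallel. Apart from isolated points, each is the union of two pieces. One parametrizes connected curves with an extra point, and the other is the closure of the locus of disconnected curves. The way in which they meet will determine the local potentials.

Let
\[ \CC=\{(x,C): x\in C\}\subset A=S\times|\beta| \]
be the universal curve. For $h\geq1$ the system $|\beta|$ has no base points. For $h=2$ it defines a double cover of $\BP^2$ branched along a smooth sextic, and for $h\geq3$ it is very ample \cite{SD}. Hence $\CC$ is a $\BP^{h-1}$-bundle over $S$ if $h\geq1$, and $\CC=\BP^1$ if $h=0$. In all cases $\CC$ is smooth and simply connected of dimension $h+1$.

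\subsection{Curves of minimal Euler characteristic}
Since $\beta$ is irreducible, a Cohen--Macaulay curve of class $(\beta,1)$ is of one of the following types:
\begin{enumerate}
\item[(a)] $(C\times e)\cup(x\times E)$ with $C\in|\beta|$ and $x\in C$, which has $\chi=-h$;
\item[(b)] $(C\times e)\sqcup(x\times E)$ with $C\in|\beta|$ and $x\notin C$, which has $\chi=1-h$;
\item[(c)] the graph of a map $E\to S$ of class $\beta$, which has $\chi=0$.
\end{enumerate}
For objects supported on curves of type (a) or (b), we identify the quotient by translation with the slice $e=0$.\footnote{The point $e$ is an algebraic function of the ideal sheaf or complex $K$. Indeed, for an ample divisor $H$ on $S$, the pushforward to $E$ of the class $K\otimes(\CO(H)-\CO)$ has determinant $\CO_E(-(H\cdot\beta)e)$, and multiplication by $H\cdot\beta$ on $E$ is \'etale.}

Type (c) does not exist for $h=0$, so it occurs in $M^\pm$ only if $h=1$. The map is then an isomorphism onto a fiber of $S\to|\beta|$. In the cuspidal case there is no such map. In the general case $24$ fibers are isomorphic to $E$, and each gives two orbits. The normal bundle of such a graph is the restriction of $T_S$ to the fiber. This is a non-split extension of $\CO$ by $\CO$, because the $j$-map is unramified there, so its space of sections has dimension one. Hence the graphs form $48$ reduced isolated points of $M^\pm$.

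\begin{lemma}\label{lemma_minimal}
We have $I_{-h,1}\cong P_{-h,1}\cong\CC$ as schemes.
\end{lemma}
\begin{proof}
Both spaces parametrize the curves $Z$ of type (a). It suffices to show that every $\phi\in\Hom(I_Z,\CO_Z)$ is tangent to $\CC\times E$. Let $x_1,x_2$ be coordinates on $S$ centered at $x$, let $z$ be a coordinate on $E$ at $0$, and let $f$ be a local equation of $C$. Near $(x,0)$ we have
\begin{equation}\label{ideal}
I_Z=(zx_1,\,zx_2,\,f).
\end{equation}
Away from $(x,0)$, the map $\phi$ consists of a function $v:E\setminus0\to T_xS$, a function $w$ on $C\setminus x$, and a section $\nu$ of $N_{C/S}$ on $C\setminus x$. Inside $\CO_Z\subset\CO_C\oplus\CO_E$ we have
\[ \phi(zx_i)=(x_iw,\ zv_i),\qquad \phi(f)=(\nu,\ df(v)). \]
Thus $v$ has at most one simple pole on $E$, so it is constant. Then $zv_i$ vanishes at $0$, which gives $w\,\mathfrak m_x\subset\mathfrak m_x$. Hence $w$ is integral over $\CO_C$, and it is constant as well. Finally, $\nu$ is regular and $\nu(x)=df(v)$. This is the equation of the tangent space to $\CC$.
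\end{proof}

\subsection{Adding a point}
Let $Y=\CC\times X$ and let $\CZ\subset Y$ be the universal curve of type (a). Its two components
\[ \CZ_1=\CC\times_{|\beta|}\CC,\qquad \CZ_2=\CC\times E \]
meet along a section $\Delta\cong\CC$. Let $\Gamma\subset\Delta$ be the locus where $C$ is singular at $x$. Consider the projective schemes of one-dimensional quotients
\[ N^+=\BP(I_\CZ),\qquad N^-=\BP\big(\mathcal{E}xt^2(\CO_\CZ,\CO_Y)\big) \]
over $Y$. A point of $N^+$ over $(Z,p)$ is a surjection $I_Z\to\CO_p$ up to scale, and its kernel is a point of $M^+$. A point of $N^-$ is a non-split extension of $\CO_p$ by $\CO_Z$ up to scale, and hence a stable pair. The resulting morphisms $N^\pm\to M^\pm$ are injective, with image the objects whose Cohen--Macaulay curve has type (a).

By a \emph{cone of rank $r$} we mean the zero locus of a non-degenerate quadratic form on $\BC^r$.

\begin{lemma}\label{lemma_N}
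The scheme $N^\pm$ has pure dimension $h+3\pm1$. It is smooth outside the following loci.
\begin{enumerate}
\item A section $\Sigma\cong\CC$ over $\Delta$. Along $\Sigma$, the scheme $N^\pm$ is analytically the product of $\BC^{h+1}$ and a cone of rank $3\pm1$.
\item In the cuspidal case, one further point over each of the $12$ points of $\Gamma$. There $N^\pm$ is analytically a cone of rank $5\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that $\CZ_1$ is smooth at a point $(x,p,C)$ with $x\neq p$. If $C$ is smooth at $x$ or at $p$, then one of the projections to $\CC$ is smooth. Otherwise $h\geq2$, and $x,p$ impose independent conditions on $|\beta|$. For $h=2$ this holds because both points lie on the ramification curve. So $\CZ\setminus\Delta$ is smooth of codimension two in $Y$. Over $Y\setminus\Delta$, the scheme $N^+$ is the blow-up along $\CZ$, and $N^-=\CZ$.

Near $\Delta$ we use the coordinates of \eqref{ideal}, centered at the moving point $x$. Write $f=x_1g_1+x_2g_2$. The relations among the generators \eqref{ideal} are the rows of the Hilbert--Burch matrix
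\[ \Psi=\begin{pmatrix}x_2&-x_1&0\\ g_1&g_2&-z\end{pmatrix}. \]
Hence
\[ N^+=\{\Psi v=0\}\subset Y\times\BP^2,\qquad N^-=\{b\Psi=0\}\subset Y\times\BP^1. \]
The Jacobian criterion fails at $v$, respectively at $b$, exactly when it belongs to a pair of non-zero vectors $(b,v)$ with
\begin{equation}\label{jac}
\Psi v=0,\qquad b\Psi=0,\qquad b\,(d\Psi)\,v=0.
\end{equation}
We solve these equations over $\Delta=\{x_1=x_2=z=0\}$.

If $b_2=0$, the only solution is $b=(1,0)$, $v=(0,0,1)$. This defines $\Sigma$. On the chart $v_3=1$ of $N^+$ we eliminate $z$, and the remaining equation is $x_2v_1-x_1v_2=0$. On the chart $b_1=1$ of $N^-$ we eliminate $x_1,x_2$, and the remaining equation is $b_2z=0$. This gives (1).

If $b_2\neq0$, then \eqref{jac} gives $g_1=g_2=0$ and $v_3=0$, and the form $v_1dg_1+v_2dg_2$ vanishes on the tangent space of $\Delta$. The restriction $g|_\Delta$ is the gradient at $x$ of the equation of $C$. In the general case its two components have independent differentials along $\Gamma$, so there is no solution. For $h=1$ this holds because the singular points are nodes, and for $h\geq3$ because $|\beta|$ separates tangent vectors. For $h=2$, write the double cover locally as $(t_1,t_2)\mapsto(t_1,t_2^2+\rho(t_1))$ with $\rho(0)=\rho'(0)=0$. The nearby curves are $t_2^2+\rho(t_1)+\lambda t_1+\mu=0$. Then $t_1,t_2,\lambda$ are coordinates on $\CC$, and the gradient is $(\rho'(t_1)+\lambda,\,2t_2)$.

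In the cuspidal case, the fibration is $t_1^2+t_2^3$ in analytic coordinates at a cusp. We can take
\[ g_1=2t_1+x_1,\qquad g_2=3t_2^2+3t_2x_2+x_2^2. \]
The only solution with $b_2\neq0$ is $b=(0,1)$, $v=(0,1,0)$ over $t_1=t_2=0$. On the chart $v_2=1$ of $N^+$ we eliminate $x_1$, and on the chart $b_2=1$ of $N^-$ we eliminate $z$ and $t_1$. The remaining equations are
\[ (2t_1+x_2v_1)v_1+g_2-zv_3=0\qquad\text{and}\qquad g_2-b_1x_1=0. \]
Their quadratic parts are non-degenerate of ranks $6$ and $4$. This gives (2).
\end{proof}

The proof shows that $N^+$ is normal, and that
\[ N^-=B\cup\CZ_2,\qquad B\cap\CZ_2=\Sigma. \]
Here $B$ is normal, and $B\to\CZ_1$ has fiber $\BP^1$ over $\Gamma$ and is bijective elsewhere.

\subsection{Tangent spaces}
From now on we write $M,N$ for $M^\pm,N^\pm$ when the sign plays no role.

\begin{lemma}\label{lemma_tangent}
The morphism $N\to M$ is a closed embedding, and for all $K\in N$,
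\[ \dim T_KM-\dim T_KN\leq\dim T_KN-\dim N. \]
In particular $M=N$ near every smooth point of $N$.
\end{lemma}
\begin{proof}
We view $K$ as an ideal sheaf or as the two-term complex of a stable pair. It lies in a triangle
\[ G_1\to K\to G_2\xrightarrow{\ \theta\ }G_1[1], \]
where $(G_1,G_2)=(\CO_p[-1],I_Z)$ for $M^+$ and $(G_1,G_2)=(I_Z,\CO_p[-1])$ for $M^-$. In both cases $\Hom(G_1,G_2)=0$, since $Z$ is Cohen--Macaulay.

Let $R=H^0(T_X)\oplus H^1(\CO_X)$. This space acts on all objects by infinitesimal translation and twisting. By \cite{MNOP, PT} and Lemma~\ref{lemma_minimal},
\[ \Ext^1(K,K)/R=T_KM,\qquad \big(\Ext^1(G_1,G_1)\oplus\Ext^1(G_2,G_2)\big)/R=T_{(Z,p)}Y. \]
The commutator with $\theta$ defines a map $\delta:T_{(Z,p)}Y\to\Ext^2(G_2,G_1)$, which is the obstruction to deforming $\theta$. So we have an exact sequence
\begin{equation}\label{TN}
0\to\Ext^1(G_2,G_1)/\BC\theta\to T_KN\to\ker\delta\to0.
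\end{equation}
The sheaf $I_Z$ has rank one and homological dimension one. By Serre duality it follows that $\dim\Ext^1(G_2,G_1)-\dim\Ext^2(G_2,G_1)=\pm1$. Since $\dim Y=h+4$, we obtain
\[ \dim T_KN=\dim N+\dim\coker\delta. \]

Now consider the spectral sequence of the filtered complex $R\Hom(K,K)$. As $\Hom(G_1,G_2)=0$, the two outer terms of \eqref{TN} survive. Hence $T_KN\to T_KM$ is injective. Its cokernel embeds in the kernel of the commutator with $\theta$,
\[ \Ext^1(G_1,G_2)\to\Ext^2(G_1,G_1)\oplus\Ext^2(G_2,G_2). \]
By Serre duality this kernel is dual to $\coker\delta$.
\end{proof}

To a point $(x,C)\in A$ we associate the ideal and the stable pair
\[ I_{C\times0}\cdot I_{x\times E},\qquad \CO_X\to\CO_{C\times0}\oplus\CO_{x\times E}. \]
If $x\in C$, the product ideal is locally $(z,f)(x_1,x_2)$, which has colength one in \eqref{ideal}. So the Hilbert polynomial is constant, and we obtain morphisms $A\to M^\pm$.

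\begin{lemma}\label{lemma_A}
The morphism $A\to M$ is a closed embedding, and $M=A$ near $A\setminus\CC$. The divisor $\CC\subset A$ maps onto $\Sigma$. Along $\Sigma$ we have $TA\cap TN=T\Sigma$.
\end{lemma}
\begin{proof}
A point of $A$ with values in $\BC[t]/t^2$ is determined by the restriction of the associated object to $X\setminus(x,0)$. Hence $A\to M$ is an embedding. If a tangent vector to $A$ is also tangent to $N$, the same restriction shows that it equals its image under $N\to\CC$. It is therefore tangent to $\CC$.

The normal bundle of a curve of type (b) has an $(h+3)$-dimensional space of sections. After dividing by translation we find $M=A$ near $A\setminus\CC$. Finally, the points of $\CC$ are limits of points outside $N$. By Lemma~\ref{lemma_tangent} they are singular points of $N$, so they form the section $\Sigma$.
\end{proof}

\subsection{Local potentials}
Fix any d-critical structure on $M$.

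\begin{prop}\label{prop_potential}
Every singular point $K$ of $M$ has a critical chart of the following analytic form.
\begin{enumerate}
\item If $K\in\Sigma$, the chart is the product of $\BC^{h+1}$ with the model \eqref{model} for $r=3\pm1$ and $k=\infty$.
\item If $K$ is one of the $12$ points in Lemma~\ref{lemma_N}\,(2), the chart is the model \eqref{model} for $r=5\pm1$ and some finite $k$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas~\ref{lemma_N} and~\ref{lemma_tangent}, $\dim T_KM\leq\dim N+2$. Choose a chart $(U,W)$ with $\dim U=\dim N+2$. There are analytic coordinates in which $N=\{s=Q=0\}$, where $Q$ has rank $r$. In case (1), Lemma~\ref{lemma_A} allows us to assume in addition that $A=\{\xi=\eta=0\}$.

Both $W$ and $dW$ vanish on the reduced complete intersection $N$. Hence $W\in(s,Q)^2$, say
\[ W=\alpha_0s^2+\alpha_1sQ+\alpha_2Q^2. \]
We claim that $D=\alpha_1^2-4\alpha_0\alpha_2$ is a unit at $K$. At the smooth points of $N$ we have $\Crit(W)=N$, so the Hessian of $W$ has rank two and $D\neq0$. If $r\geq4$, the singular locus of $N$ has codimension at least three, and the claim follows.

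If $r=2$, then $M=M^-$ and we argue globally. Let $F$ be one of the smooth varieties $A$ and $\CZ_2$, and let $\nu_F$ be the normal bundle of the divisor $\Sigma\subset F$. By (V2) we have $K_M|_F\cong\omega_F^2(m_F\Sigma)$, where $m_F\Sigma$ is the divisor of the determinant of the normal Hessian. Restriction to $\Sigma$ gives
\[ K_M|_\Sigma\cong\omega_\Sigma^2\otimes\nu_F^{m_F-2}. \]
The bundle $\nu_{\CZ_2}$ is trivial, so $\nu_A^{m_A-2}$ is trivial. But $\nu_A$ is the restriction of $\CO(\beta)\boxtimes\CO(1)$ to $\CC$. It is $\CO_{\BP^1}(-2)$ for $h=0$, it is $\CO_S(2\beta)$ for $h=1$, and it is ample for $h\geq2$. Hence it is not torsion, and $m_A=2$.

Since $W$ and $Q$ lie in $(\xi,\eta)^2$, so does $\alpha_0$. The determinant of the normal Hessian along $A$ is therefore $s^2(-\alpha_1^2+O(s))$. As its divisor is $2\Sigma$, the function $\alpha_1$ is a unit at $K$. Since $\alpha_0(K)=0$, the claim follows.

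By the claim, $W=\ell_1\ell_2$ for two generators $\ell_1,\ell_2$ of the ideal $(s,Q)$. We may assume $d\ell_1\neq0$ at $K$. The function $\ell_2$ is an equation for $N$ in the smooth hypersurface $\{\ell_1=0\}$. So its restriction to this hypersurface is Morse--Bott of rank $r$.

In case (1), the hypersurface has tangent space $T_KN$, and hence meets $A$ transversally in $\Sigma$. On $A\setminus\Sigma$ we have $\ell_1\neq0$ and $W=dW=0$. Thus $\ell_2$ vanishes to second order along $A$. By the Morse lemma with parameters, there are coordinates with $\ell_1=s$ and $\ell_2=Q$.

In case (2), the same lemma gives coordinates with $\ell_1=s$ and $\ell_2=Q+\rho(s)$, where $\rho(0)=0$. The critical set is $N$, so $\rho\neq0$. After rescaling the coordinates by units we have $W=s(Q+s^k)$.
\end{proof}

\section{Calculation of the invariants}\label{Section_calculation}
\subsection{Overview}
We now add up the contributions of the strata of $M$. The orientation enters only through the sign systems on the smooth strata, and we determine these first.

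\subsection{Sign systems}
By Proposition~\ref{prop_potential}, Lemma~\ref{lemma_model} and (V3), the sign system on the smooth locus of $M$ is trivial near every singular point. Hence it extends to each of the normal varieties $A$, $N^+$, $B$ and $\CZ_2$.

\begin{lemma}\label{lemma_signs}
Every sign system on $A$ or $B$ is trivial. Every sign system on $N^+$ or $\CZ_2$ is pulled back from $E$.
\end{lemma}
\begin{proof}
We take cohomology with coefficients in $\BZ/2$. The fibers of $N^+\to Y$ and $B\to\CZ_1$ are projective spaces, so both maps induce isomorphisms on $H^1$. Since $A$, $\CC$ and $S$ are simply connected, it remains to show $H^1(\CZ_1)=0$. This is clear for $h=0$.

Let $h\geq1$ and let $\pi:\CC\to|\beta|$ be the projection. The map $\pi^*$ is injective on $H^2$. For $h=1$ this holds because $\beta$ is primitive, and for $h\geq2$ it follows by restricting to a fiber of $\CC\to S$. As $H^1(\CC)=0$, the Leray spectral sequence gives $H^0(R^1\pi_*\BZ/2)=0$. The first direct image for $\CZ_1\to|\beta|$ is the sum of two copies of $R^1\pi_*\BZ/2$. Hence $H^1(\CZ_1)=0$.
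\end{proof}

Let $L$ be the sign system on $E$ given by the lemma. We set
\[ \lambda=[E,L],\qquad \varepsilon=u^{-1}\lambda. \]
Then $\varepsilon=a-2$ if $L$ is trivial, and $\varepsilon=0$ otherwise.

\subsection{Summation over strata}
By Proposition~\ref{prop_potential}, the cohomology sheaves of $\varphi_M$ are locally constant along $\Sigma$. They are constant because $\Sigma$ is simply connected. By Lemma~\ref{lemma_model}, the stratum $\Sigma$ contributes
\[ (-u)^{-h-1}[\CC]\big((-u)^{1-r}+u-u^{-1}\big)=(-u)^{-\dim N}[\CC]+(-u)^{-h-2}(1-\BL)[\CC]. \]
Each of the $12$ special points in the cuspidal case contributes $(-u)^{-\dim N}+u+k_i$ for some positive integer $k_i$. Adding the smooth strata, we find
\begin{equation}\label{sum}
\HH(M)=(-u)^{-\dim N}[N,L]+(-u)^{-h-2}\big([A]-\BL[\CC]\big)+\iota,
\end{equation}
where $L$ is pulled back along $N\to Y\to E$ and
\[ \iota=\begin{cases}
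48&\text{in the general case with } h=1,\\
12u+\sum_ik_i&\text{in the cuspidal case},\\
0&\text{if } h\neq1.
\end{cases} \]

If the fiber of $N^+$ over a point of $Y$ is $\BP^m$, then that of $N^-$ is $\BP^{m-1}$. Therefore
\[ [N^-,L]=[B]+(\lambda-1)[\CC],\qquad [N^+,L]=\lambda[\CC][S]+\BL[N^-,L]. \]
We also have $[B]=[\CZ_1]+\BL[\Gamma]$, $[\CC]=u^{h+1}\gamma_h$ and $[S]=u^2\kappa$. Inserting these into \eqref{sum} gives the formulas \eqref{main} with $\tau_h$ replaced by
\begin{equation}\label{tau}
u^{-h-2}\,T+(-1)^h\iota,\qquad\text{where}\quad T=[\CZ_1]+\BL[\Gamma]+[A]-(1+\BL)[\CC].
\end{equation}
For $h\geq1$ the last two terms of $T$ add up to $-\BL[S][\BP^{h-2}]$, where $[\BP^{-1}]=0$.

\subsection{Proof of Theorem~\ref{thm_formula}}
The formula for $n=-h$ follows from Lemma~\ref{lemma_minimal}, since $\CC$ is smooth and simply connected. For $n=1-h$ we have to show that \eqref{tau} equals $\tau_h$.

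\smallskip\noindent\textbf{Case $h=0$.} Here $\CZ_1=\BP^1\times\BP^1$, $A=S$, and $\Gamma$ is empty. So $T=[S]$.

\smallskip\noindent\textbf{Case $h\geq3$.} The fibers of $\CZ_1\to S\times S$ are $\BP^{h-1}$ over the diagonal and $\BP^{h-2}$ elsewhere. The locus $\Gamma$ is a $\BP^{h-3}$-bundle over $S$. Hence
\[ T=[S]^2[\BP^{h-2}]+\BL^{h-1}[S]+\BL[S][\BP^{h-3}]-\BL[S][\BP^{h-2}]=[S]^2[\BP^{h-2}]. \]

\smallskip\noindent\textbf{Case $h=2$.} The locus $\Gamma$ is isomorphic to the ramification curve. The fibers of $\CZ_1\to S\times S$ are $\BP^1$ over $S\times_{\BP^2}S$ and points elsewhere. This fiber product consists of two copies of $S$ glued along the ramification curve. Hence
\[ T=[S]^2+\BL\big(2[S]-[\Gamma]\big)+\BL[\Gamma]-\BL[S]=[S]^2+\BL[S]. \]

\smallskip\noindent\textbf{Case $h=1$.} Here $\CZ_1=S\times_{\BP^1}S$. Let $\pi:S\to\BP^1$ be the fibration and let $V=R^1\pi_*\BQ$. All fibers are integral, so $R^2\pi_*\BQ=\BQ(-1)$. From $[S]=1+22\BL+\BL^2$ we get $[\BP^1,V]=-20\BL$. The K\"unneth formula now gives
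\begin{equation}\label{T1}
T=(1+\BL)^3+40\BL(1+\BL)+[\BP^1,V\otimes V]+\BL[\Gamma].
\end{equation}

Let $j$ be the inclusion of the complement of the $24$ critical values of $\pi$. At these values $V$ has stalks of rank one, and
\[ V\otimes V=j_!\BQ(-1)\oplus j_*\Sym^2(j^*V). \]
The second summand has Euler characteristic $3(2-24)+24=-42$. It has cohomology only in degree one, since the monodromy of a non-isotrivial elliptic fibration is Zariski dense in $\mathrm{SL}_2$. This cohomology is pure of weight three by \cite{Z}. Hence
\[ [\BP^1,V\otimes V]=\BL(\BL-23)-42u^3. \]
With $[\Gamma]=24$ we obtain
\[ T=1+44u^2-42u^3+44u^4+u^6, \]
and $u^{-3}T-48=\tau_1$. \qed

\subsection{Proof of Theorem~\ref{thm_cusp}}
Formula \eqref{T1} also holds in the cuspidal case, with $[\Gamma]=12$. The stalks of $V$ at the $12$ critical values vanish. On the complement, $V\otimes\BC$ is the sum of a character and its inverse, and the local monodromy at each critical value has order six. Therefore
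\[ V\otimes V=j_!\BQ(-1)^{\oplus2}\oplus j_!V', \]
where $V'$ has rank two, weight two, and no local invariants. Thus $j_!V'=j_*V'$. Its cohomology lies in degree one, has dimension $20$, and is pure of weight three by \cite{Z}. We find
\[ [\BP^1,V\otimes V]=2\BL(\BL-11)-20u^3,\qquad T=1+33u^2-20u^3+45u^4+u^6. \]
So \eqref{tau} equals
\[ u^{-3}T-12u-\sum_ik_i=u^3+33u-\Big(20+\sum_ik_i\Big)+33u^{-1}+u^{-3}. \]
The value at $u=1$ is deformation invariant by \cite{O}, and $\tau_1(1)=0$. Hence the constant term is $-68$.

Finally, compare \eqref{main} for a general and a cuspidal triple. If the two values of $\varepsilon$ differ, then the terms of highest degree in $u$ differ. If they agree, then the coefficients of $u$ differ by $11$. \qed

\begin{thebibliography}{99}
\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, {\em Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. {\bf 192} (2013), 111--160.

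\bibitem{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i, {\em Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. {\bf 11} (2015), 85--151.

\bibitem{BBJ} C.~Brav, V.~Bussi and D.~Joyce, {\em A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. {\bf 32} (2019), 399--443.

\bibitem{Bry} J.~Bryan, {\em The Donaldson--Thomas theory of $K3\times E$ via the topological vertex}, arXiv:1504.02920.

\bibitem{BJM} V.~Bussi, D.~Joyce and S.~Meinhardt, {\em On motivic vanishing cycles of critical loci}, J. Algebraic Geom. {\bf 28} (2019), 405--438.

\bibitem{Cir} M.~Cirafici, {\em Hodge-elliptic genera, K3 surfaces and enumerative geometry}, Ann. Henri Poincar\'e, doi:10.1007/s00023-023-01375-1.

\bibitem{DR} B.~Davison and A.~T.~Ricolfi, {\em The local motivic DT/PT correspondence}, arXiv:1905.12458.

\bibitem{J} D.~Joyce, {\em A classical model for derived critical loci}, J. Differential Geom. {\bf 101} (2015), 289--367.

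\bibitem{KT} S.~Kachru and A.~Tripathy, {\em The Hodge-elliptic genus, spinning BPS states, and black holes}, Comm. Math. Phys. {\bf 355} (2017), arXiv:1609.02158.

\bibitem{KKP} S.~Katz, A.~Klemm and R.~Pandharipande, {\em On the motivic stable pairs invariants of K3 surfaces}, with an appendix by R.~P.~Thomas, arXiv:1407.3181.

\bibitem{KY} T.~Kawai and K.~Yoshioka, {\em String partition functions and infinite products}, Adv. Theor. Math. Phys. {\bf 4} (2000), 397--485.

\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, {\em Gromov--Witten theory and Donaldson--Thomas theory I}, Compos. Math. {\bf 142} (2006), 1263--1285.

\bibitem{NP} J.~Nicaise and S.~Payne, {\em A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, Duke Math. J. {\bf 168} (2019), 1843--1886.

\bibitem{O} G.~Oberdieck, {\em On reduced stable pair invariants}, Math. Z. {\bf 289} (2018), arXiv:1605.04631.

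\bibitem{OPa} G.~Oberdieck and R.~Pandharipande, {\em Curve counting on $K3\times E$, the Igusa cusp form $\chi_{10}$, and descendent integration}, in K3 surfaces and their moduli, Progr. Math. {\bf 315} (2016), 245--278.

\bibitem{OPi} G.~Oberdieck and A.~Pixton, {\em Holomorphic anomaly equations and the Igusa cusp form conjecture}, Invent. Math. {\bf 213} (2018), 507--587.

\bibitem{OS} G.~Oberdieck and J.~Shen, {\em Curve counting on elliptic Calabi--Yau threefolds via derived categories}, J. Eur. Math. Soc. {\bf 22} (2020), 967--1002.

\bibitem{PT} R.~Pandharipande and R.~P.~Thomas, {\em Curve counting via stable pairs in the derived category}, Invent. Math. {\bf 178} (2009), 407--447.

\bibitem{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, {\em Shifted symplectic structures}, Publ. Math. IH\'ES {\bf 117} (2013), 271--328.

\bibitem{SD} B.~Saint-Donat, {\em Projective models of K3 surfaces}, Amer. J. Math. {\bf 96} (1974), 602--639.

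\bibitem{W} K.~Wendland, {\em Hodge-elliptic genera and how they govern K3 theories}, arXiv:1705.09904.

\bibitem{Z} S.~Zucker, {\em Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. (2) {\bf 109} (1979), 415--476.
\end{thebibliography}
\end{document}
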